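\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}

\title{A short proof of profinite rigidity for affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary and case-free proof that every affine Coxeter group is profinitely rigid.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F(G)$ for the collection of finite quotients of a group $G$, taken up to isomorphism. A finitely generated residually finite group $W$ is \emph{profinitely rigid} if every finitely generated residually finite group $G$ with $\F(G)=\F(W)$ is isomorphic to $W$. This note gives a new proof of the following theorem of Corson, Hughes, M\"oller and Varghese \cite{CHMV}.

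\begin{thm}\label{main}
Every affine Coxeter group, irreducible or not, is profinitely rigid.
\end{thm}

The \emph{irreducible affine Coxeter groups} are those with Coxeter graph
\[
\widetilde{\mathtt A}_n\ (n\geq1),\quad \widetilde{\mathtt B}_n\ (n\geq3),\quad \widetilde{\mathtt C}_n\ (n\geq2),\quad \widetilde{\mathtt D}_n\ (n\geq4),\quad
\widetilde{\mathtt E}_6,\ \widetilde{\mathtt E}_7,\ \widetilde{\mathtt E}_8,\ \widetilde{\mathtt F}_4,\ \widetilde{\mathtt G}_2,
\]
and an \emph{affine Coxeter group} is a direct product of finitely many of them.

M\"oller and Varghese \cite{MV} treated the irreducible groups within the class of Coxeter groups. The proof of Theorem~\ref{main} in \cite{CHMV} distinguishes cases according to the graph. It relies on Feit's classification of lattices for Weyl groups \cite{Feit}, Maxwell's description of normal subgroups \cite{Maxwell}, a computer-assisted result in dimension at most four \cite{PPW}, and a result on direct decompositions \cite{GZ}. Paolini and Sklinos \cite{PS} independently proved the irreducible case through first-order rigidity and a theorem of Oger \cite{Oger}, and another model-theoretic proof is due to Andr\'e and Paolini \cite{AP}. Carolillo and Paolini \cite{CP} extended the theorem to wider classes of crystallographic groups, including finite products of absolutely irreducible split ones. They combine Oger's theorem with the genus theory of integral representations and an analysis of the invariant sublattices.

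Our proof uses none of these results, and reducible groups need no separate argument. By a \emph{lattice} we mean a free abelian group of finite rank. An affine Coxeter group has the form $T\rtimes P$, with $T$ a lattice and $P$ finite. The first step applies to every group of this form. Here $\wh T=\wh\Z\otimes T$ is the profinite completion of $T$, on which $P$ acts $\wh\Z$-linearly.

\begin{prop}\label{reduction}
Let $P$ be a finite group acting on a lattice $T$, and let $G$ be a finitely generated residually finite group with $\F(G)=\F(T\rtimes P)$. Then $G\cong L\rtimes P$ for some $P$-invariant lattice $L\leqslant\wh T$ whose inclusion extends to an isomorphism $\wh L\to\wh T$.
\end{prop}

The second step uses reflections. The $(-1)$-eigenspace of a reflection has rank one, so its generators in $T$ and in $L$ differ by a unit of $\wh\Z$. The translation lattice of each irreducible factor is spanned by the orbit of one such generator. Hence rescaling each factor by a unit carries $T$ onto $L$.

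\begin{remark}
Proposition~\ref{reduction} is not new in substance; compare \cite{GZ} and \cite[\S2]{CHMV}. We prove it by the averaging argument that \cite{CHMV} adapts from Kropholler and Wilson \cite{KW}. The second step is a direct substitute for the classical fact, going back to Maranda \cite{Maranda}, that absolutely irreducible integral representations of a finite group which lie in the same genus are equivalent. Our contribution is to read off the isomorphism from one reflection per factor.
\end{remark}

\section{Ingredients and proof of Proposition~\ref{reduction}}

We regard a residually finite group $G$ as a dense subgroup of its profinite completion $\wh G$, and we use two standard facts.
\begin{itemize}
\item[(A)] If $G$ and $H$ are finitely generated and $\F(G)=\F(H)$, then $\wh G\cong\wh H$ as topological groups \cite{DFPR}.
\item[(B)] If $G$ is residually finite and $U\leqslant\wh G$ is open, then $L=G\cap U$ has finite index in $G$, and its inclusion extends to an isomorphism $\wh L\to U$ \cite[\S3.2]{RZ}.
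\end{itemize}

\begin{lemma}\label{lattices}
Let $M$ be a lattice.
\begin{enumerate}
\item The group $\wh M/M$ is a $\QQ$-vector space.
\item If $f$ is an endomorphism of $M$, then every $\Z$-basis of $\ker f$ is a $\wh\Z$-basis of the kernel of $f$ on $\wh M$.
\item No proper subgroup of $M$ is dense in $\wh M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq1$ we have $\wh M=M+m\wh M$ and $M\cap m\wh M=mM$. As $\wh M$ is torsion free, multiplication by $m$ is therefore bijective on $\wh M/M$, which is (1). The ring $\wh\Z$ is torsion free, hence flat over $\Z$, so $\wh\Z\otimes-$ preserves kernels. This gives (2). For (3), if $N$ is a proper subgroup, then the finitely generated abelian group $M/N$ has a non-trivial finite quotient. Thus $N$ lies in a proper open subgroup of $\wh M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Every finite index subgroup of $T\rtimes P$ contains $mT$ for some $m\geq 1$, so the profinite completion of $T\rtimes P$ is $\wh T\rtimes P$. Its multiplication is $(x,p)(y,q)=(x+py,pq)$. Using (A), identify $\wh G$ with $\wh T\rtimes P$, and put $L=G\cap\wh T$.

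By (B), $L$ has finite index in $G$ and $\wh L=\wh T$. In particular $L$ is a finitely generated subgroup of the torsion free abelian group $\wh T$, so it is a lattice. Since $G$ is dense, it projects onto $P$. Conjugation by $(x,p)$ acts on $\wh T$ as $p$, so $L$ is $P$-invariant.

For $p\in P$, the set $c(p)=\{x\in\wh T\mid (x,p)\in G\}$ is a coset of $L$. In $\wh T/L$ these cosets satisfy
\[
c(pq)=c(p)+p\,c(q).
\]
By Lemma~\ref{lattices}(1), applied to $L$, we may average this identity over $q\in P$. We obtain $c(p)=b-pb$, where $b=\frac1{|P|}\sum_{q\in P}c(q)$. Choose $y\in\wh T$ representing $b$. Then
\[
G=\{(x+y-py,\,p)\mid x\in L,\ p\in P\},
\]
which is the conjugate of $L\rtimes P$ by $(y,1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We need only the textbook description of an irreducible affine Coxeter group \cite[\S\S4.2, 4.3, 4.6, 4.7]{Humphreys}. It is the semidirect product $T\rtimes P$ of the coroot lattice and the Weyl group of an irreducible crystallographic root system. It is generated by $P$ together with the affine reflection $(\theta^\vee,s_\theta)$, where $\theta$ is the highest root, $\theta^\vee$ is its coroot and $s_\theta\in P$ is its reflection.

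\begin{lemma}\label{orbit}
Every affine Coxeter group can be written as $T\rtimes P$, where $P$ is finite and $T=T_1\oplus\dots\oplus T_r$ is a sum of $P$-invariant lattices, with the following property. For each $i$ there are $0\neq a_i\in T_i$ and $s_i\in P$ such that
\begin{enumerate}
\item the kernel of $1+s_i$ on $T$ is $\Z a_i$;
\item the orbit $Pa_i$ generates $T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an irreducible group take $r=1$ and $s_1=s_\theta$. The kernel of $1+s_\theta$ on $T$ is the infinite cyclic group $T\cap\RR\theta^\vee$; let $a_1$ generate it. If $T'$ is the subgroup generated by $Pa_1$, then $T'\rtimes P$ contains both $P$ and $(\theta^\vee,s_\theta)$. Hence $T'=T$.

In general, take the product of these data over the irreducible factors. Condition (1) persists because $1+s_i$ acts on $T_j$, for $j\neq i$, as multiplication by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
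Let $W=T\rtimes P$ be as in Lemma~\ref{orbit}, and let $G$ be finitely generated and residually finite with $\F(G)=\F(W)$. By Proposition~\ref{reduction} we have $G\cong L\rtimes P$, with $L\leqslant\wh T$ a $P$-invariant lattice and $\wh L=\wh T$. It suffices to find a $P$-equivariant isomorphism $T\to L$.

Let $E_i$ be the kernel of $1+s_i$ on $\wh T$. By Lemma~\ref{lattices}(2) for $T$, the $\wh\Z$-module $E_i$ is free on $a_i$. By the same statement for $L$, a $\Z$-basis of $L\cap E_i$ is also a $\wh\Z$-basis of $E_i$. Such a basis consists of a single element $u_ia_i$, where $u_i$ is a unit of $\wh\Z$. In particular $u_ia_i\in L$.

Let $\varphi$ be the automorphism of $\wh T=\wh T_1\oplus\dots\oplus\wh T_r$ that multiplies $\wh T_i$ by $u_i$. It is continuous and commutes with $P$. By Lemma~\ref{orbit}(2), the group $\varphi(T)$ is generated by the elements
\[
\varphi(pa_i)=p(u_ia_i)\in L\qquad(p\in P,\ 1\leq i\leq r),
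\]
so $\varphi(T)\subseteq L$. Since $T$ is dense in $\wh T$, its image $\varphi(T)$ is dense in $\wh T=\wh L$. Lemma~\ref{lattices}(3) now gives $\varphi(T)=L$, and therefore $W\cong L\rtimes P\cong G$.
\end{proof}

\begin{remark}
The action of $P$ on $T$ was never required to be faithful. Replacing $P$ by $P\times F$, the same proof shows that $W\times F$ is profinitely rigid for every affine Coxeter group $W$ and every finite group $F$. So the theorem also holds if the Coxeter graph is allowed to have components of finite type.
\end{remark}

\begin{thebibliography}{CHMV25}

\bibitem[AP25]{AP}
S.~Andr\'e and G.~Paolini.
\newblock Homogeneity in Coxeter groups and split crystallographic groups, 2025.
\newblock arXiv:2504.18354.

\bibitem[CP25]{CP}
D.~Carolillo and G.~Paolini.
\newblock Profinite rigidity of crystallographic groups arising from Lie theory, 2025.
\newblock arXiv:2506.15494.

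\bibitem[CHMV25]{CHMV}
S.~M. Corson, S.~Hughes, P.~M\"oller, and O.~Varghese.
\newblock Profinite rigidity of affine Coxeter groups.
\newblock {\em Math. Z.}, 311, article 11, 2025.
\newblock Our references are to the 2024 preprint, arXiv:2404.14255.

\bibitem[DFPR82]{DFPR}
J.~D. Dixon, E.~W. Formanek, J.~C. Poland, and L.~Ribes.
\newblock Profinite completions and isomorphic finite quotients.
\newblock {\em J. Pure Appl. Algebra}, 23:227--231, 1982.

\bibitem[Fei98]{Feit}
W.~Feit.
\newblock Integral representations of Weyl groups rationally equivalent to the reflection representation.
\newblock {\em J. Group Theory}, 1(3):213--218, 1998.

\bibitem[GZ11]{GZ}
F.~Grunewald and P.~Zalesskii.
\newblock Genus for groups.
\newblock {\em J. Algebra}, 326:130--168, 2011.

\bibitem[Hum90]{Humphreys}
J.~E. Humphreys.
\newblock {\em Reflection groups and Coxeter groups}, volume~29 of {\em Cambridge Studies in Advanced Mathematics}.
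\newblock Cambridge University Press, 1990.

\bibitem[KW93]{KW}
P.~H. Kropholler and J.~S. Wilson.
\newblock Torsion in profinite completions.
\newblock {\em J. Pure Appl. Algebra}, 88:143--154, 1993.

\bibitem[Mar55]{Maranda}
J.-M. Maranda.
\newblock On the equivalence of representations of finite groups by groups of automorphisms of modules over Dedekind rings.
\newblock {\em Canad. J. Math.}, 7:516--526, 1955.

\bibitem[Max98]{Maxwell}
G.~Maxwell.
\newblock The normal subgroups of finite and affine Coxeter groups.
\newblock {\em Proc. London Math. Soc. (3)}, 76(2):359--382, 1998.

\bibitem[MV24]{MV}
P.~M\"oller and O.~Varghese.
\newblock On quotients of Coxeter groups.
\newblock {\em J. Algebra}, 639:516--531, 2024.

\bibitem[Oge88]{Oger}
F.~Oger.
\newblock Elementary equivalence and profinite completions: a characterization of finitely generated abelian-by-finite groups.
\newblock {\em Proc. Amer. Math. Soc.}, 103:1041--1048, 1988.

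\bibitem[PS24]{PS}
G.~Paolini and R.~Sklinos.
\newblock Profinite rigidity of affine Coxeter groups, 2024.
\newblock arXiv:2407.01141.

\bibitem[PPW21]{PPW}
P.~Piwek, D.~Popovi\'c, and G.~Wilkes.
\newblock Distinguishing crystallographic groups by their finite quotients.
\newblock {\em J. Algebra}, 565:548--563, 2021.

\bibitem[RZ10]{RZ}
L.~Ribes and P.~Zalesskii.
\newblock {\em Profinite groups}.
\newblock Springer, second edition, 2010.

\end{thebibliography}

\end{document}
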